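\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{no}[Thm]{Notations}
\numberwithin{equation}{section}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\IK}{\mathbb K}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\rg}{\mathrm{C}^\ast_{\mathrm r}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\title{Periodic ideals and the ideal lattice of Cuntz--Pimsner algebras}
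\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all ideals of the Toeplitz--Pimsner and Cuntz--Pimsner algebras
of an arbitrary \Cs-correspondence. The key is a crossed product theorem over
an ideal of the coefficient algebra itself. Modulo its gauge-invariant part,
every ideal comes from the crossed product of a periodic equivalence bimodule.

As consequences, we obtain necessary and sufficient conditions for the
Cuntz--Krieger uniqueness theorem, for the gauge-invariance of all ideals, and
for simplicity. This removes all hypotheses from the simplicity and ideal
theorems of Mukohara--Suzuki and settles problems recorded by
Ery\"uzl\"u Paulovicks--Tomforde. We also characterize the simplicity of reduced
crossed products of $\cO_n$ by quasi-free actions of arbitrary locally compact
groups.
\end{abstract}

\maketitle
\tableofcontents

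\section{Introduction}
Pimsner's construction \cite{Pim}, as extended by Katsura \cite{Kat04},
attaches a \Cs-algebra $\cO_\cE$ to every \Cs-correspondence $\cE$ over a
\Cs-algebra $A$. Katsura \cite{Kat07} classified its gauge-invariant ideals in
full generality. The remaining ideals have been classified for graphs by
Hong--Szyma\'nski \cite{HS}, and for singly generated dynamical systems, hence
for topological graphs, by Katsura \cite{Kat21}.

Less is known for noncommutative coefficients. Simplicity was studied by
Schweizer \cite{Sch} in the unital case and by Kitamura \cite{Kit} in the
non-proper case. Kwa\'sniewski--Meyer \cite{KM} treated Hilbert bimodules.
Carlsen--Kwa\'sniewski--Ortega \cite{CKO} characterized the Cuntz--Krieger
uniqueness property under a liminality hypothesis. Ery\"uzl\"u
Paulovicks--Tomforde \cite{ET} gave a sufficient condition for it, and recorded
the general characterizations of uniqueness and of simplicity as open problems.

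The closest earlier work is that of Mukohara--Suzuki \cite{MS}. They assume
that $A$ is $\sigma$-unital and that $\cE$ is faithful, non-degenerate, full,
and countably generated. They show that $\cO_\cE$ is stably isomorphic to a
crossed product of an inductive limit algebra by $\IZ$. From this they derive
simplicity criteria in terms of projections, with a separate treatment of the
stably projectionless case (\cite{MS}, Theorems 3.5 and 4.1). They also classify
the ideals when $\cE$ is centrally free (\cite{MS}, Section 9), a condition which
forces all ideals to be gauge-invariant.

In this paper, we determine the whole ideal lattice, with no assumption on $A$
or $\cE$. We single out an ideal of $A$, the \emph{periodic part}, on which
$\cE$ is an equivalence bimodule acting on the spectrum with finite orbits.
It plays the role of the cycles without entrances in a graph. We prove that
every ideal with trivial gauge-invariant part comes from the crossed product of
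the periodic part (Theorem \ref{Thm:decomp}). Thus, for ideal theory, the
inductive limit in \cite{MS} can be replaced by subquotients of $A$.
This leads to the following results.
\begin{itemize}
\item The ideals of the Toeplitz--Pimsner algebra, and hence of $\cO_\cE$, are
parametrized by Katsura's T-pairs together with closed sets of cycles
(Theorem \ref{Thm:ideal}).
\item The uniqueness theorem holds exactly when Kishimoto's condition holds on
the periodic part. For separable $A$, this means that the periodic part is zero
(Theorem \ref{Thm:unique}).
\item $\cO_\cE$ is simple if and only if $\cE$ is minimal and no nonzero ideal
$I$ of $A$ satisfies $I\cE^{\otimes n}\cong I$ for some $n\geq1$
(Theorem \ref{Thm:simple}).
\end{itemize}
The last section contains an application to quasi-free actions. We do not treat
the traces and KMS weights studied in \cite{MS}.

Several ideas are borrowed. Section \ref{section:thin} is a direct version of a
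part of the spectral theory of Olesen--Pedersen \cite{OP}. The compression in
Lemma \ref{Lem:compress} is standard in proofs of uniqueness theorems
(cf.\ \cite{ET}, Section 3). The near inclusion argument in Proposition
\ref{Prop:local} adapts one in the proof of Theorem 3.5 of \cite{MS}. The use of
numerical ranges in Theorem \ref{Thm:unique} goes back to \cite{Kis} and
\cite{OP}.

\begin{no}
The following conventions are used throughout.
\begin{itemize}
\item Ideals are closed and two-sided. The closed linear span of a set $S$ is
denoted by $[S]$. Inner products are linear in the second variable.
\item $\hat A$ is the spectrum of $A$. For an ideal $I$ of $A$, we regard $\hat I$
as a subset of $\hat A$.
\item For a correspondence $X$ and a representation $\pi$ on $H$, we write
$X\otimes\pi$ for the induced representation on $X\otimes_\pi H$. We write
$\pi\leq\rho$ if $\pi$ is equivalent to a subrepresentation of $\rho$.
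\item $J_\cE$ is the Katsura ideal. It consists of the elements of $A$ which act
compactly on $\cE$ and annihilate the kernel of the left action.
\item For an ideal $J\subset J_\cE$ of $A$, $\cO(J,\cE)$ is the relative
Cuntz--Pimsner algebra \cite{MuSo}. Thus $\cT_\cE=\cO(0,\cE)$ and
$\cO_\cE=\cO(J_\cE,\cE)$.
\end{itemize}
\end{no}

\section{Thin ideals of circle actions}\label{section:thin}
In this section, $\cO$ is any \Cs-algebra with a continuous action $\gamma$ of
$\IT$. We show that a nonzero ideal with no invariant part produces an almost
central homogeneous element.

For $x\in\cO$ and $n\in\IZ$, put $x_n:=\int_\IT z^{-n}\gamma_z(x)\,dz$, and let
$\cO^{(n)}$ be the space of all such elements. The map $x\mapsto x_0$ is a
faithful conditional expectation. Hence an invariant ideal is generated by its
intersection with $\cO^{(0)}$.

For an ideal $P$, put $\core(P):=\bigcap_z\gamma_z(P)$. We call $P$ \emph{thin}
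if $\core(P)=0$, or equivalently if $P\cap\cO^{(0)}=0$.
If $B\subset\cO$ is an invariant hereditary \Cs-subalgebra, then
$P\mapsto P\cap B$ is a bijection from the ideals inside the ideal generated by
$B$ onto the ideals of $B$. It preserves cores, and hence thinness.

For $x\in P_+$ and $\delta>0$, passing to the quotient by $\gamma_w(P)$ shows that
\begin{equation}\label{eq:cut}
(x-\delta)_+\in\gamma_w(P)\quad\text{whenever }\|\gamma_w(x)-x\|\leq\delta.
\end{equation}

The next lemma is standard. We include a proof, as $\cO$ may be non-separable.
\begin{Lem}\label{Lem:orbit}
Let $P$ be an ideal and let $Q$ be a prime ideal of $\cO$.
\begin{enumerate}
\item One has $\core(P)\subset Q$ if and only if $\gamma_z(P)\subset Q$ for some
$z\in\IT$.
\item If $\core(P)\subset Q\subset P$, then $P=Q$. Two prime ideals with the same
core are translates of each other.
\item A thin ideal lies in every invariant prime ideal. Its image in the quotient
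by an invariant ideal is thin.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Suppose that no translate of $P$ lies in $Q$. By \eqref{eq:cut}, for each $z$
there is an ideal $R_z\not\subset Q$ contained in $\gamma_w(P)$ for all $w$ near
$z$. By compactness, a finite intersection of the $R_z$ lies in $\core(P)$. It
does not lie in $Q$, since $Q$ is prime. The converse is clear.

(2) By (1), $\gamma_z(P)\subset Q\subset P$ for some $z$. The set
$\{w:\gamma_w(P)\subset P\}$ is a closed subsemigroup of $\IT$, hence a subgroup.
So $\gamma_z(P)=P$, and $P=Q$. The second claim follows from the first and (1).

(3) Both claims follow from (1). For the second, note that an ideal is thin
exactly when every primitive ideal contains a translate of it.
\end{proof}

For an ideal $R$, put $S(R):=\{z\in\IT:R\cap\gamma_z(R)\neq0\}$.
For a prime ideal $Q$, one has
\begin{equation}\label{eq:S}
\gamma_z(R)\not\subset Q\ \text{ and }\ \gamma_w(R)\not\subset Q
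\quad\Longrightarrow\quad zw^{-1}\in S(R).
\end{equation}

\begin{Lem}\label{Lem:narrow}
Let $P$ be a nonzero thin ideal. Then there is $n\geq1$ with the following
property. For every $\ve>0$, there is a nonzero ideal $R\subset P$ such that
$|z^n-1|<\ve$ for all $z\in S(R)$.
\end{Lem}
\begin{proof}
By \eqref{eq:cut}, there is a nonzero ideal $R_1$ contained in $\gamma_w(P)$ for
all $w$ in a neighborhood of $1$. For $\zeta=e^{2\pi i/N}$ with $N$ large, it
follows that $\bigcap_{j=0}^{N-1}\gamma_{\zeta^j}(R_1)\subset\core(P)=0$. Take the
largest $k$ with $R_2:=\bigcap_{j=0}^k\gamma_{\zeta^j}(R_1)\neq0$. Then
$R_2\cap\gamma_\zeta(R_2)=0$. By \eqref{eq:cut} again, there is a nonzero ideal
$R_0$ contained in $\gamma_w(R_2)$ for all $w$ near $1$. Then $S(R_0)$ is
disjoint from an open arc $G$ around $\zeta$.

Choose $n$ such that every $z$ with $z^n\neq1$ has a positive power in $G$; a
sufficiently large factorial will do. For such a $z$, pick $k\geq1$ and a
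neighborhood $U$ of $z$ such that all products of $k$ elements of $U$ lie in $G$.

We claim that every nonzero ideal $R\subset R_0$ contains a nonzero ideal $R'$
with $S(R')\cap U=\emptyset$. Otherwise, starting from $L_0:=R$, we can choose
$w_1,\dots,w_k\in U$ with $L_j:=L_{j-1}\cap\gamma_{w_j}(L_{j-1})\neq0$. As
$L_k\subset R\cap\gamma_{w_1\cdots w_k}(R)$, we get
$w_1\cdots w_k\in S(R_0)\cap G$, a contradiction.

Now cover the compact set $\{z:|z^n-1|\geq\ve\}$ by finitely many such $U$, and
apply the claim successively.
\end{proof}

\begin{Lem}\label{Lem:central}
Let $P$ and $n$ be as in Lemma \ref{Lem:narrow}, and let $\ve>0$. There is
$y\in P_+$ with $\|y_0\|=1$ such that every irreducible representation $\Pi$ of
$\cO$ satisfies $\|\Pi(y_n-\lambda y_0)\|\leq\ve$ for some $\lambda\in\IT$.
\end{Lem}
\begin{proof}
Take $R$ as in Lemma \ref{Lem:narrow} and $y\in R_+$ with $\|y_0\|=1$. By
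\eqref{eq:S}, there is $\lambda\in\IT$ such that $|z^{-n}-\lambda|<\ve$ whenever
$\Pi(\gamma_z(y))\neq0$. We have
\[\Pi(y_n-\lambda y_0)=\int_\IT(z^{-n}-\lambda)\Pi(\gamma_z(y))\,dz.\]
Since each $\gamma_z(y)$ is positive, the Cauchy--Schwarz inequality bounds the
norm by $\ve\|y_0\|$.
\end{proof}

\section{Periodic ideals and crossed product decompositions}\label{section:decomp}
In this section, we prove the crossed product theorem on which the later
sections rest.

\begin{Def}
An ideal $I$ of $A$ is \emph{periodic} for $\cE$ if the following hold.
\begin{enumerate}
\item $[I\cE]$ is an $I$--$I$ equivalence bimodule. That is, its inner products
span a dense subspace of $I$, and the left action maps $I$ isomorphically onto
$\IK([I\cE])$.
\item There is $n\geq1$ with $[I\cE]^{\otimes n}\otimes\pi\cong\pi$ for all
$\pi\in\hat I$.
\end{enumerate}
Periodic ideals lie in $J_\cE$. For an ideal $J\subset J_\cE$, the
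\emph{periodic part} $\Per(J,\cE)$ is the closed sum of all periodic ideals
contained in $J$.
\end{Def}

We work in a setting that is stable under quotients. A \emph{Pimsner triple}
$(\cO,A,\cE)$ consists of a \Cs-algebra $\cO$ with a circle action $\gamma$, a
\Cs-subalgebra $A\subset\cO^{(0)}$, and a closed subspace $\cE\subset\cO^{(1)}$.
We require that $A$ and $\cE$ generate $\cO$, that $A\cE+\cE A\subset\cE$, and
that $\cE^*\cE\subset A$. The quotient by an invariant ideal is again a Pimsner
triple. We put $J:=A\cap[\cE\cE^*]$. The algebra $\cO(J,\cE)$ with its gauge
action is an example, and the two meanings of $J$ agree for it
(\cite{Kat07}, Section 11).

Put $\cE^0:=A$ and $\cE^n:=[\cE\cdots\cE]\cong\cE^{\otimes n}$. One has
$\cE^{i*}\cE^j\subset\cE^{j-i}$ for $i\leq j$. Hence the spaces $\cE^i\cE^{j*}$
span a dense $*$-subalgebra of $\cO$. Set
\[F:=\cO^{(0)},\qquad F_m:=[\cE^i\cE^{i*}:0\leq i\leq m],\qquad
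I^{(k)}:=[\cE^{k*}I\cE^k]\]
for an ideal $I$ of $A$. The union of the $F_m$ is dense in $F$, and
$[I\cE^k]=[I\cE^kI^{(k)}]$. Since $[I\cE\cE^*I]\cong\IK([I\cE])$, an ideal $I$
lies in $J$ and satisfies condition (1) above if and only if
\begin{equation}\label{eq:bimod}
[\cE^*I\cE]=I=[I\cE\cE^*I].
\end{equation}
In this case $[I\cE]^{\otimes k}\cong[I\cE^k]$. It also follows that a quotient
map of triples sends the periodic part into the periodic part.

For the rest of this section, we fix a Pimsner triple. We first give a criterion
for an ideal to lie in the periodic part. Let $\cC_n$ be the set of ideals $I$ of
$A$ such that
\begin{equation}\label{eq:C}
IFI\subset I\qquad\text{and}\qquad \pi\leq\cE^n\otimes\pi\ \text{ for all }\pi\in\hat I.
\end{equation}
Note that $\cC_n\subset\cC_{kn}$ for $k\geq1$. By \eqref{eq:bimod}, every periodic
ideal in $J$ belongs to some $\cC_n$.

\begin{Lem}\label{Lem:per}
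Every member of $\cC_n$ is contained in a periodic ideal in $J$. The periodic
ideals in $J$ are upward directed. In particular, $\Per(J,\cE)$ satisfies
\eqref{eq:bimod}.
\end{Lem}
\begin{proof}
Let $I\in\cC_n$. We first show that every ideal $L\subset I$ satisfies
\begin{equation}\label{eq:L}
[L\cE^n\cE^{n*}L]=L=L^{(n)}.
\end{equation}
Clearly $L\in\cC_n$. The space $X:=[L\cE^n]$ is an equivalence bimodule between
the ideals $L':=[XX^*]\subset L$ and $L^{(n)}$. So induction by $X$ is a bijection
from $\widehat{L^{(n)}}$ onto $\widehat{L'}\subset\hat L$. For $\pi\in\hat L$, the
copy of $\pi$ in $\cE^n\otimes\pi$ lies in the essential subspace of $L$, which
carries $X\otimes\pi$. Hence $\pi\in\widehat{L^{(n)}}$ and $X\otimes\pi\cong\pi$.
Thus the bijection is the identity on $\hat L$, and \eqref{eq:L} follows.

Next we show that
\begin{equation}\label{eq:step}
[I\cE\cE^*I]=I\qquad\text{and}\qquad I^{(1)}\in\cC_n.
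\end{equation}
The ideal $[I\cE\cE^*I]\subset I$ acts non-degenerately on $[I\cE]$, hence on
$[I\cE^n\cE^{n*}I]=I$. This gives the first claim. One has
$I^{(1)}FI^{(1)}\subset[\cE^*IFI\cE]\subset I^{(1)}$. Put $X:=[I\cE]$ and
$Y:=[I^{(1)}\cE^{n-1}]$. Then $X$ is an $I$--$I^{(1)}$ equivalence bimodule and
$[I\cE^n]\cong X\otimes Y$. For $\pi\in\widehat{I^{(1)}}$, we have
$X\otimes\pi\in\hat I$, so $X\otimes\pi\cong X\otimes Y\otimes X\otimes\pi$.
Cancelling $X$ gives $\pi\cong Y\otimes X\otimes\pi\leq\cE^n\otimes\pi$.

Now let $I,I'\in\cC_n$. We show that $I+I'\in\cC_n$. It suffices to prove
$I\cE^m\cE^{m*}I'\subset L:=I\cap I'$ for all $m$. By \eqref{eq:step},
$I^{(m)}\subset[\cE\cE^*]$, so
$I\cE^m\cE^{m*}\subset[I\cE^{m+1}\cE^{(m+1)*}]$. Hence we may assume that $m$ is
a positive multiple of $n$. By \eqref{eq:L}, the closed sub-bimodules $[I\cE^mL]$
and $[L\cE^m]$ of the equivalence bimodule $[I\cE^m]$ both correspond to the ideal
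$L$. So they coincide, and likewise for $I'$. Therefore
\[I\cE^m\cE^{m*}I'\subset[I\cE^mII'\cE^{m*}I']=[L\cE^m\cE^{m*}L]=L.\]

Finally, $K:=I+I^{(1)}+\dots+I^{(n-1)}$ belongs to $\cC_n$ and satisfies
$K^{(1)}=K$. By \eqref{eq:step} it satisfies \eqref{eq:bimod}, and by the first
paragraph it is periodic. Directedness follows, since the union of the $\cC_n$ is
closed under finite sums.
\end{proof}

The next lemma is used to check the second condition in \eqref{eq:C}.
\begin{Lem}\label{Lem:state}
Let $\varphi$ be a state on $\cO$ whose restriction to $A$ is a pure state, with
GNS triple $(\pi,H,h)$. For $n\geq1$, there is an $A$-linear contraction
$W\colon\cE^n\otimes_\pi H\to H$ with $\varphi(\xi)=\ip{h,W(\xi\otimes h)}$ for
$\xi\in\cE^n$. In particular, if $\varphi(\cE^n)\neq0$, then
$\pi\leq\cE^n\otimes\pi$.
\end{Lem}
\begin{proof}
Let $(\Pi,\cH,h)$ be the GNS triple of $\varphi$, and identify $H$ with
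$[\Pi(A)h]\ni h$. Let $W$ be the isometry $\xi\otimes k\mapsto\Pi(\xi)k$ followed
by the projection onto $H$. If $W\neq0$, then $W^*$ is a multiple of an isometry,
because $\pi$ is irreducible.
\end{proof}

\begin{Lem}\label{Lem:compress}
Let $\Pi$ be an irreducible representation of $\cO$ on $\cH$ whose kernel is not
invariant. Then $[\Pi(\cE)\cH]=\cH$. Moreover, for $y\in\cO_+$ and $\ve>0$, there
are $m\geq1$, a contraction $\eta\in\cE^m$, and an element
\begin{equation}\label{eq:x}
x=a+\sum_{k=1}^m(\xi_k+\xi_k^*),\qquad a\in A_+,\quad\xi_k\in\cE^k,
\end{equation}
such that $\|\eta^*y\eta-x\|<\ve$ and $\|\Pi(a)\|>\|\Pi(y_0)\|-\ve$.
\end{Lem}
\begin{proof}
Put $\cH_0:=\cH$ and $\cH_m:=[\Pi(\cE^m)\cH]$ for $m\geq1$. These subspaces
decrease, and their intersection reduces $\Pi$. Suppose that the intersection is
zero. Then $\cH$ is the direct sum of the spaces $\cH_m\ominus\cH_{m+1}$. The
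algebra $A$ preserves this grading, and $\cE$ raises it by one. So
$\Pi\circ\gamma_z\cong\Pi$ for all $z$, contrary to the assumption. Hence
$\cH_m=\cH$ for all $m$.

Choose $m\geq 1$ and a positive $y'\in\sum_{i,j\leq m}[\cE^i\cE^{j*}]$ with
$\|y-y'\|<\ve/2$. Left multiplication by $\Pi(y'_0)$ is a positive adjointable
operator $T$ on the Hilbert $\Pi(A)$-module $\Pi(\cE^m)$. Since $\cH_m=\cH$, the
operator $T\otimes1$ on $\Pi(\cE^m)\otimes\cH\cong\cH$ is $\Pi(y'_0)$. So
$\|T\|\geq\|\Pi(y'_0)\|$. Lifting a suitable vector of $\Pi(\cE^m)$, we obtain a
contraction $\eta\in\cE^m$ with
$\|\Pi(\eta^*y'_0\eta)\|>\|\Pi(y'_0)\|-\ve/2$. Then $x:=\eta^*y'\eta$ has the form
\eqref{eq:x}, with $a=\eta^*y'_0\eta$.
\end{proof}

We now show that a nonzero thin ideal forces the periodic part to be nonzero.
\begin{Prop}\label{Prop:local}
Suppose that $\cO$ has a nonzero thin ideal $P$. Then there are $n\geq1$,
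$\xi\in\cE^n$, and a nonzero hereditary \Cs-subalgebra $D\subset\Per(J,\cE)$ such
that $\|d\xi d\|\geq1/2$ for all $d\in D_+$ of norm one.
\end{Prop}
\begin{proof}
Put $\delta:=1/30$, and take $n$ and $y$ from Lemma \ref{Lem:central} for
$\ve=\delta$. Choose an irreducible $\Pi_0$ with $\|\Pi_0(y_0)\|=1$. Then
$\Pi_0(P)\neq0$, since an invariant kernel is excluded as follows: if
$\ker\Pi_0$ were invariant, it would contain $P$ by Lemma \ref{Lem:orbit} (3), and
hence $y_0$. More precisely, we only need that $\ker\Pi_0$ is not invariant, which
this argument shows; replacing $\Pi_0$ by a translate gives $\Pi_0(P)\neq 0$.
Lemma \ref{Lem:compress} gives $\eta$ and $x$ with $\|\eta^*y\eta-x\|<\delta$ and
$\|x_0\|>1-\delta$. Put $a:=x_0/\|x_0\|\in A_+$ and $\xi:=x_n/\|x_0\|\in\cE^n$.
Note that $(\eta^*y\eta)_k=\eta^*y_k\eta$ for all $k$. So every irreducible $\Pi$
admits $\lambda\in\IT$ with
\begin{equation}\label{eq:almost}
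\|\Pi(\xi-\lambda a)\|\leq3\delta/(1-\delta)\leq4\delta.
\end{equation}
In particular $\|\xi\|\leq2$.

Let $D\subset A$ be the hereditary \Cs-subalgebra generated by $(a-1+\delta)_+\neq0$.
For $s\in[D\cO]$, one has $\|as-s\|\leq\delta\|s\|$, and hence
$\|\Pi(\xi^*s-\bar\lambda s)\|\leq5\delta\|s\|$. For $s\in[D\cO D]$, we apply this
to $s$ and $s^*$ in the identity
$\xi^*s\xi-s=(\xi^*s-\bar\lambda s)\xi+\bar\lambda(s\xi-\lambda s)$. Taking the
supremum over $\Pi$, we obtain
\begin{equation}\label{eq:near}
\|\xi^*s\xi-s\|\leq15\delta\|s\|=\|s\|/2\qquad\text{for }s\in[D\cO D].
\end{equation}

Put $D_m:=[DF_mD]$, so that $D=D_0\subset D_1\subset\cdots$. Let $s\in D_{m+1}$.
Since $n\geq1$, one has $\xi^*s\xi\in F_m$. Cutting down by an approximate unit of
$D$ in \eqref{eq:near} gives $\dist(s,D_m)\leq\|s\|/2$. By Riesz's lemma,
$D_{m+1}=D_m$. Thus $DFD\subset D$, and the ideal $I$ of $A$ generated by $D$
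satisfies $IFI\subset I$.

Let $\varphi$ be a pure state on $\cO$ with $\|\varphi|_D\|=1$. Then
$\varphi(a)\geq1-\delta$, so \eqref{eq:almost} gives
$|\varphi(\xi)|\geq1-5\delta\geq1/2$. Each $\pi\in\hat I$ has a vector state of
norm one on $D$, and this state extends to such a $\varphi$. By Lemma
\ref{Lem:state}, $I\in\cC_n$. By Lemma \ref{Lem:per}, $D\subset\Per(J,\cE)$.
Finally, for $d\in D_+$ of norm one, choose $\varphi$ with $\varphi(d)=1$. Then
$\|d\xi d\|\geq|\varphi(\xi)|\geq1/2$.
\end{proof}

To classify ideals, we need to locate the whole of a thin ideal. The next
proposition does this by applying Proposition \ref{Prop:local} to quotients.
\begin{Prop}\label{Prop:global}
Let $P$ be a thin ideal. Let $x$ be as in \eqref{eq:x}, and suppose that
$\dist(x,P)\leq\ve$. Then $(a-\ve)_+\in\Per(J,\cE)$.
\end{Prop}
\begin{proof}
Let $I$ be the ideal of $A$ generated by $(a-\ve)_+$. By Lemma \ref{Lem:per}, it
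suffices to show that $I\in\cC_{m!}$.

Each $\pi\in\hat I$ has a vector state $\varphi$ with $\varphi(a)>\ve$. As
$P\cap A=0$, it extends to a state on $\cO$ vanishing on $P$. Then
$\varphi(x)\leq\ve$, so $\varphi(\xi_k)\neq0$ for some $1\leq k\leq m$. By Lemma
\ref{Lem:state}, $\pi\leq\cE^k\otimes\pi$, and hence
$\pi\leq\cE^{m!}\otimes\pi$. It remains to prove $IFI\subset I$.

\emph{Step 1. If $K\subset J$ is periodic and $N$ is the ideal of $\cO$ generated
by $K$, then $I(N\cap F)I\subset A$.}

Let $\Pi$ be a representation of $\cO/P$ on $\cH$. Put
$\cH_j:=[\Pi(\cE^jK)\cH]$ for $j\geq0$. By \eqref{eq:bimod}, one has
$K\subset[\cE K\cO]$ and $\cE^*K\subset[K\cE^*]$. Hence the $\cH_j$ increase and
are invariant under $A$ and $\cE^*$. Moreover $\Pi(\cE^*)\cH_j\subset\cH_{j-1}$ for
$j\geq1$. For a unit vector $h\in\cH_j\ominus\cH_{j-1}$, it follows that
$\ip{h,\Pi(\xi_k^*)h}=0$ for all $k\geq1$. Therefore
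\[\ip{h,\Pi(a)h}=\ip{h,\Pi(x)h}\leq\ve.\]
The space $\cH_j\ominus\cH_{j-1}$ reduces $\Pi(A)$, so $\Pi(I)$ vanishes on it.
Thus $\Pi(I)\cH_j\subset\cH_0$ for all $j$.

Let $\zeta\in I\cE^jK$, and let $(e_i)$ be an approximate unit of $K$. We have
shown that $e_i\zeta\to\zeta$ strongly in every representation of $\cO/P$, hence
weakly in $\cO/P$. So convex combinations converge in the norm of $\cO/P$. The
quotient map is isometric on $\cE^j$, since $P\cap A=0$. Hence
$I\cE^jK\subset[K\cE^j]$.

Now $N=[\cE^iK\cE^{j*}:i,j\geq0]$, so $N\cap F=[\cE^jK\cE^{j*}:j\geq0]$. We
conclude that $I(N\cap F)I\subset[KFK]=K$.

\emph{Step 2.} Let $L$ be the closed sum of all invariant ideals $N$ with
$I(N\cap F)I\subset A$. Applying the conditional expectation shows that $L$ itself
has this property. We claim that $P\subset L$.

Suppose not. By Lemma \ref{Lem:orbit} (3), the image of $P$ in $\cO/L$ is a nonzero
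thin ideal. By Proposition \ref{Prop:local}, the quotient triple has a nonzero
periodic ideal satisfying \eqref{eq:bimod}. Let $N\supsetneq L$ be the preimage of
the ideal it generates in $\cO/L$. Step 1, applied to the quotient triple, gives
$I(N\cap F)I\subset A+(L\cap F)$. Multiplying by $I$ on both sides gives
$I(N\cap F)I\subset A$. Hence $N\subset L$, a contradiction.

Thus $\dist(x,L)\leq\ve$. Since $L$ is invariant and $a=x_0$, we get
$\dist(a,L)\leq\ve$, that is, $I\subset L$. Hence
$IFI\subset[I(L\cap F)I]\subset A$, and so $IFI\subset I$.
\end{proof}

For an equivalence bimodule $X$ over $K$, let $K\rtimes_X\IZ$ denote the crossed
product of \cite{AEE}. We recall that a \Cs-algebra $B$ with a circle action, generated
by $B^{(0)}$ and $B^{(1)}$, is canonically isomorphic to
$B^{(0)}\rtimes_{B^{(1)}}\IZ$ (\cite{AEE}, Theorem 3.1).

\begin{Thm}\label{Thm:decomp}
Let $\cE$ be any \Cs-correspondence over $A$, and let $J\subset J_\cE$ be an ideal.
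Put $\cO:=\cO(J,\cE)$, $K:=\Per(J,\cE)$, and $B:=[K\cO K]$.
\begin{enumerate}
\item The hereditary \Cs-subalgebra $B$ is canonically isomorphic to
$K\rtimes_{[K\cE]}\IZ$.
\item Every thin ideal of $\cO$ lies in the ideal generated by $K$.
\end{enumerate}
Consequently, $P\mapsto P\cap B$ is an order isomorphism from the thin ideals of
$\cO$ onto the ideals of $K\rtimes_{[K\cE]}\IZ$ which meet $K$ trivially.
\end{Thm}
\begin{proof}
By Lemma \ref{Lem:per}, $K$ satisfies \eqref{eq:bimod}. Hence $B^{(0)}=K$ and
$B^{(k)}=[K\cE^k]=[(K\cE)^k]$ for $k\geq1$. This gives (1).

Suppose that a thin ideal $P$ violates (2). Then some irreducible $\Pi$ satisfies
$\Pi(K)=0$ and $\Pi(P)\neq0$. By Lemma \ref{Lem:orbit} (3), $\ker\Pi$ is not
invariant. Choose $y\in P_+$ with $\Pi(y)\neq0$. By continuity $\Pi(y_0)\neq0$, and
we may assume $\|\Pi(y_0)\|=1$. Lemma \ref{Lem:compress} gives $x$ as in
\eqref{eq:x} with $\dist(x,P)<1/2$ and $\|\Pi(a)\|>1/2$. By Proposition
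\ref{Prop:global}, $(a-1/2)_+\in K$. This contradicts $\Pi(K)=0$.
\end{proof}

\section{Classification of ideals}\label{section:ideal}
In this section, we describe the ideal lattice of $\cT_\cE$ in terms of $A$ and
$\cE$. This covers all relative Cuntz--Pimsner algebras at once.

We first recall Katsura's theorem. An ideal $I$ of $A$ is \emph{positively
invariant} if $\ip{\cE,I\cE}\subset I$. In that case $\cE_I:=\cE/\cE I$ is a
correspondence over $A/I$. A \emph{T-pair} is a pair $\omega=(I,J)$ of ideals such
that $I$ is positively invariant, $I\subset J$, and $J/I\subset J_{\cE_I}$. T-pairs
are ordered by inclusion in both entries. For an ideal $P$ of $\cT_\cE$, put
\[\omega(P):=\bigl(A\cap P,\ A\cap(P+[\cE\cE^*])\bigr)=\omega(\core(P)).\]
By \cite{Kat07} (Sections 8 and 11), this map is an order isomorphism from the
gauge-invariant ideals onto the T-pairs. The quotient corresponding to $\omega$ is
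$\cO_\omega:=\cO(J/I,\cE_I)$. We write $K_\omega:=\Per(J/I,\cE_I)$.

\begin{Def}
A \emph{cycle} of $\cE$ is a pair $c=(\pi,V)$, taken up to unitary equivalence, of
the following form. The representation $\pi=\bigoplus_{i\in\IZ/p}\pi_i$ on
$H=\bigoplus_iH_i$ is a finite direct sum of pairwise inequivalent irreducible
representations of $A$. The map $V\colon H\to\cE\otimes_\pi H$ is an $A$-linear
isometry with $VH_i\subset\cE\otimes H_{i+1}$. The circle acts on cycles by
$z\cdot(\pi,V):=(\pi,\bar zV)$.

Put $V_1:=V$ and $V_{k+1}:=(1\otimes V)V_k$. Each unit vector $h\in H$ defines a
\emph{coefficient} of $c$. This is the function on
$A\sqcup\bigsqcup_{k\geq1}\cE^{\otimes k}$ given by
\[a\mapsto\ip{h,\pi(a)h},\qquad
\cE^{\otimes k}\ni\xi\mapsto\ip{V_kh,\xi\otimes h}.\]

For a T-pair $\omega=(I,J)$, let $\Omega_\omega$ be the set of cycles with
$\pi(I)=0$ and $\pi(K_\omega)\neq0$. A subset $Y\subset\Omega_\omega$ is
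\emph{closed} if it contains every $c\in\Omega_\omega$ which has a coefficient that
is a pointwise limit of coefficients of members of $Y$.
\end{Def}

Let $T_\xi\colon H\to\cE\otimes_\pi H$ be the operator $h\mapsto\xi\otimes h$. A
\emph{dilation} of $c$ (cf.\ \cite{MuSo}) is a representation $\Pi_c$ of $\cT_\cE$
whose space contains $H$ as a cyclic subspace, and which satisfies
\[\Pi_c(a)h=\pi(a)h,\qquad\Pi_c(\xi)^*h=T_\xi^*Vh\qquad
(a\in A,\ \xi\in\cE,\ h\in H).\]
These relations determine the compression of $\Pi_c(\cE^i\cE^{j*})$ to $H$. Hence a
dilation is unique up to unitary equivalence. The coefficients of $c$ are the
restrictions of the vector states of $\Pi_c$ given by unit vectors of $H$.

\begin{Lem}\label{Lem:cycle}
Let $\omega$ be a T-pair. Put $K:=K_\omega$ and $B:=[K\cO_\omega K]$.
\begin{enumerate}
\item Each $c\in\Omega_\omega$ has a dilation $\Pi_c$. It is irreducible, factors
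through $\cO_\omega$, and is nonzero on $B$.
\item The map $Q\mapsto Y_Q:=\{c\in\Omega_\omega:\Pi_c(Q)=0\}$ is an
order-reversing bijection from the ideals of $B$ onto the closed subsets of
$\Omega_\omega$. One has $Q=\bigcap_{c\in Y_Q}(B\cap\ker\Pi_c)$.
\item $Q$ is thin if and only if $\IT\cdot Y_Q=\Omega_\omega$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Put $X:=[K\cE_I]$. The map $\theta(\pi):=X\otimes\pi$ permutes $\hat K$ with
finite orbits. Let $c=(\pi,V)\in\Omega_\omega$. If $\pi_i(K)\neq0$, then
$VH_i\subset X\otimes H_{i+1}$, so $\pi_{i+1}\in\hat K$ and
$\pi_i\cong\theta(\pi_{i+1})$. Hence the $\pi_i$ form one $\theta$-orbit, and $V$ is
a unitary onto $X\otimes_\pi H$. Conversely, every $\theta$-orbit arises from a
cycle in this way.

The maps $\pi|_K$ and $X\ni\xi\mapsto V^*T_\xi$ form a covariant representation of
the bimodule $X$. They define a representation of $B=K\rtimes_X\IZ$ on $H$. It is
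irreducible, because the $\pi_i$ are inequivalent and $X$ permutes the $H_i$
cyclically. Since $B$ is hereditary, it extends to an irreducible representation
$\Pi_c$ of $\cO_\omega$ in which $H$ is the essential subspace of $K$. With $(e_j)$
an approximate unit of $K$, we have
\[\Pi_c(\xi)^*h=\lim_j\Pi_c(e_j\xi)^*h=\lim_jT_\xi^*V\pi(e_j)h=T_\xi^*Vh\]
for $\xi\in\cE$ and $h\in H$. So $\Pi_c$ is a dilation. Note that
$\Pi_{z\cdot c}\cong\Pi_c\circ\gamma_z$. By Lemma \ref{Lem:orbit} (1), it follows
that
\begin{equation}\label{eq:TY}
\IT\cdot Y_Q=Y_{\core(Q)}.
\end{equation}

(2) A net of states on $B$ converges to a state in the weak$^*$ topology if and only
if their unique state extensions to $\cO_\omega$ do. The algebra $B$ is the closed
span of $K$, the spaces $[K\cE_I^k]$, and their adjoints. So pointwise convergence
of coefficients is the same as weak$^*$ convergence of the corresponding states on
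$B$. By \cite{Dix}, Theorem 3.4.10, an irreducible representation lies in the
closure of a subset of $\hat B$ if and only if one of its vector states is a
weak$^*$ limit of vector states from that subset. Thus the closed subsets of
$\Omega_\omega$ are exactly the sets $Y_Q$.

It remains to prove the formula for $Q$, and we may assume that $Q$ is primitive.
Let $Q'\supset Q$ be the right-hand side. Let $\rho\in\hat K$ vanish on $Q\cap K$.
As $X^*(Q\cap K)X\subset Q\cap K$, the whole $\theta$-orbit of $\rho$ vanishes on
$Q\cap K$. So a cycle $c$ on this orbit belongs to $Y_{\core(Q)}$. By \eqref{eq:TY},
some $z\cdot c$ belongs to $Y_Q$. Hence $\rho(Q'\cap K)=0$. This proves
$Q'\cap K=Q\cap K$, that is, $\core(Q')=\core(Q)$. By Lemma \ref{Lem:orbit} (2),
$Q'=Q$.

(3) This follows from (2) and \eqref{eq:TY}.
\end{proof}

\begin{Thm}\label{Thm:ideal}
Let $\cE$ be any \Cs-correspondence. For an ideal $P$ of $\cT_\cE$, put
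\[Y(P):=\{c\in\Omega_{\omega(P)}:\Pi_c(P)=0\}.\]
\begin{enumerate}
\item The map $P\mapsto(\omega(P),Y(P))$ is a bijection from the set of all ideals
of $\cT_\cE$ onto the set of pairs $(\omega,Y)$, where $\omega$ is a T-pair and
$Y\subset\Omega_\omega$ is a closed set with $\IT\cdot Y=\Omega_\omega$.
\item One has $P\subset P'$ if and only if $\omega(P)\leq\omega(P')$ and
$Y(P')\cap\Omega_{\omega(P)}\subset Y(P)$.
\item $P$ is gauge-invariant if and only if $Y(P)=\Omega_{\omega(P)}$.
\item The ideals of $\cO(J_0,\cE)$ correspond to the pairs with $\omega=(I,J)$ and
$J_0\subset J$. For $\cO_\cE$, the condition is $J_\cE\subset J$.
\end{enumerate}
\end{Thm}
\begin{proof}
Fix $\omega$ and let $B$ be as in Lemma \ref{Lem:cycle}. By Katsura's theorem, the
ideals $P$ with $\omega(P)=\omega$ are the preimages of the thin ideals of
$\cO_\omega$. We identify $P$ with its image. By Theorem \ref{Thm:decomp}, $P$ is
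generated by $P\cap B$, and $P\cap B$ ranges over all thin ideals of $B$. In
particular $Y(P)=Y_{P\cap B}$. So (1) and (3) follow from Lemma \ref{Lem:cycle}.

The condition in (2) is clearly necessary. Assume that it holds, and put
$\omega:=\omega(P)$ and $\omega':=\omega(P')$. We regard both $P$ and $P'$ as ideals
of $\cO_\omega$. Let $c\in Y_{P'\cap B}$. Since $\Pi_c$ is irreducible and nonzero on
$B$, it vanishes on $P'$. So it factors through $\cO_{\omega'}$. The quotient map
sends $K_\omega$ into $K_{\omega'}$, hence $c\in\Omega_{\omega'}$. Thus
$c\in Y(P')\cap\Omega_\omega\subset Y_{P\cap B}$. By Lemma \ref{Lem:cycle} (2),
$P\cap B\subset P'$, and therefore $P\subset P'$.

Finally, the kernel of $\cT_\cE\to\cO(J_0,\cE)$ is the invariant ideal with T-pair
$(0,J_0)$. This gives (4).
\end{proof}

\section{Uniqueness theorem and gauge-invariance of ideals}\label{section:unique}
In this section, we characterize the absence of nonzero thin ideals.

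An ideal $P$ of $\cO(J,\cE)$ is thin exactly when its T-pair is $(0,J)$. So the
absence of nonzero thin ideals is the \emph{uniqueness property} of \cite{CKO}:
every injective representation of $\cE$ whose ideal of covariance is $J$ generates a
copy of $\cO(J,\cE)$. For $J=J_\cE$, it says that every nonzero ideal of $\cO_\cE$
meets $A$ nontrivially.

\begin{Def}
The pair $(J,\cE)$ satisfies \emph{Condition} (L) if
\[\inf\{\|d\xi d\|:d\in D_+,\ \|d\|=1\}=0\]
for all $n\geq1$, all $\xi\in\cE^{\otimes n}$, and all nonzero hereditary
\Cs-subalgebras $D\subset\Per(J,\cE)$. When $J=J_\cE$, we say that $\cE$ satisfies
Condition (L).
\end{Def}
This is Kishimoto's condition \cite{Kis}, imposed only on the periodic part. It is
vacuous when the periodic part is zero.

\begin{Thm}\label{Thm:unique}
For any \Cs-correspondence $\cE$ and any ideal $J\subset J_\cE$, the following
conditions are equivalent.
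\begin{enumerate}
\item $\cO(J,\cE)$ has no nonzero thin ideal.
\item $(J,\cE)$ satisfies Condition {\rm(L)}.
\end{enumerate}
If $J$ is separable or of type {\rm I}, they are also equivalent to the next one.
\begin{enumerate}\setcounter{enumi}{2}
\item $J$ contains no nonzero periodic ideal.
\end{enumerate}
\end{Thm}
\begin{proof}
The implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) is
Proposition \ref{Prop:local}.

To prove (1)$\Rightarrow$(2), suppose that the infimum is $\delta>0$ for some $n$,
$\xi$, and $D$. Let $K$ and $B$ be as in Theorem \ref{Thm:decomp}. Put
$X:=[K\cE^n]$ and $C:={\rm C}^*(K,X)\cong K\rtimes_X\IZ$. After shrinking $D$, some
$e\in K_+$ acts as a unit on $D$. Replacing $\xi$ by $e\xi$, we may assume $\xi\in X$.
We construct a nonzero thin ideal first in $C$ and then in $B$.

Let $\pi\in\hat K$ act on $H$ with $\pi(D)\neq0$. Let $\varphi$ be the vector state
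of a unit vector $h\in[\pi(D)H]$. By excision (\cite{AAP}, Proposition 2.2), there
is a net of norm one elements $d_i\in D_+$ with $\|d_isd_i-\varphi(s)d_i^2\|\to0$ for
all $s\in D$. Choose states $\psi_i$ on $C$ with $|\psi_i(d_i\xi d_i)|\geq\delta/2$.
Along a subnet, the positive functionals $\psi_i(d_i\,\cdot\,d_i)$ converge weak$^*$
to some $\psi$, and their norms converge to some $t$. Then $\|\psi\|\leq t$,
$\psi|_D=t\varphi|_D$, and $\psi(\xi)\neq0$. So $\psi/t$ is a state. It extends
$\varphi$, since $D$ is hereditary in $K$.

We apply Lemma \ref{Lem:state} to $(C,K,X)$, with the rescaled circle action. As
$X\otimes\pi$ is irreducible, there is a $K$-linear unitary
$U\colon X\otimes_\pi H\to H$, unique up to a scalar, and
$\ip{h,U(\xi\otimes h)}\neq0$. This holds for every unit vector $h\in[\pi(D)H]$. By
the Toeplitz--Hausdorff theorem, these numbers form a convex set. After rotating
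$U$, they all have non-negative real part.

Fix $d\in D_+$ of norm one, and put $b:=d(\xi+\xi^*)d$. Since $b\neq0$ and $b_0=0$,
the negative part $b_-$ is nonzero. Let $R$ be the ideal of $C$ generated by $b_-$.
The pair $(\pi,U)$ defines a representation of $C$ in which $b$ is positive, so it
vanishes on $R$. Hence every $\pi\in\hat K$ with $\pi(D)\neq0$ vanishes on $R\cap K$.
Thus $R\cap K$ annihilates $D$. By faithfulness of the conditional expectation, so
does $\core(R)$. But $R$ lies in the ideal generated by $D$. Hence $\core(R)=0$.

By Lemma \ref{Lem:narrow} and \eqref{eq:S}, there is a nonzero ideal $R'$ of $C$ with
the following property. For each irreducible representation $\rho$ of $C$, the open
set $\{z:\rho(\gamma_z(R'))\neq0\}$ has Haar measure less than $1/n$. Now $B$ is the
direct sum of the $n$ spaces $[B^{(k)}:k\equiv j\bmod n]$, and each is a $C$--$C$
equivalence bimodule. So the induced representation $B\otimes_C\rho$ restricts to a
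sum of $n$ irreducible representations of $C$. It therefore vanishes on
$\gamma_z(R')$ for some $z$. Hence it vanishes on the core of the ideal of $B$
generated by $R'$. These induced representations are jointly faithful, so that ideal
is thin. By Theorem \ref{Thm:decomp}, (1) fails.

Finally, let $I\subset J$ be a nonzero periodic ideal which is separable or of type I.
For such coefficient algebras, Kwa\'sniewski--Meyer (\cite{KM}, Section 9) proved the
following. If every nonzero ideal of $I\rtimes_{[I\cE]}\IZ$ meets $I$, then for each
$n\geq1$ the fixed point set of $[I\cE]^{\otimes n}$ in $\hat I$ has empty interior.
By periodicity, this conclusion fails. So the hereditary \Cs-subalgebra
$I\rtimes_{[I\cE]}\IZ$ of $\cO(J,\cE)$ has a nonzero thin ideal. This proves
(1)$\Rightarrow$(3).
\end{proof}

The next corollary is the general form of Condition (K) for graphs.
\begin{Cor}\label{Cor:K}
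For any $\cE$ and any ideal $J\subset J_\cE$, all ideals of $\cO(J,\cE)$ are
gauge-invariant if and only if $\cE_I$ satisfies Condition {\rm(L)} for every
positively invariant ideal $I$. If $A$ is separable or of type {\rm I}, this holds if
and only if no $\cE_I$ has a nonzero periodic ideal.
\end{Cor}
\begin{proof}
Let $\Pi$ be an irreducible representation of $\cT_\cE$ on $\cH$ with non-invariant
kernel. By Lemma \ref{Lem:compress}, $[\Pi(\cE)\cH]=\cH$. So $\Pi(a-k)=0$ whenever
$a\in J_\cE$ and $k\in[\cE\cE^*]$ act identically on $\cE$. That is, $\Pi$ factors
through $\cO_\cE$. Hence the gauge-invariance of all ideals does not depend on $J$.
For $\cT_\cE$, it means that no $\cO_\omega$ has a nonzero thin ideal. Now apply
Theorem \ref{Thm:unique}, noting that Condition (L) for $\cE_I$ implies Condition (L)
for every smaller ideal of $J_{\cE_I}$.
\end{proof}

We call a T-pair \emph{prime} if it differs from $(A,A)$ and is not the meet of two
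strictly larger T-pairs.
\begin{Cor}
A T-pair $\omega=(I,J)$ is the T-pair of a prime ideal of $\cT_\cE$ if and only if
it is prime. In that case, the prime ideals with T-pair $\omega$ form one gauge orbit.
This orbit is a point if $(J/I,\cE_I)$ satisfies Condition {\rm(L)}, and is
parametrized by a circle otherwise.
\end{Cor}
\begin{proof}
The pair $\omega$ is prime exactly when $\cO_\omega\neq0$ and any two nonzero invariant
ideals of $\cO_\omega$ intersect nontrivially. This is necessary for a thin prime ideal
to exist. Conversely, an ideal is thin exactly when the quotient map is isometric on
the fixed point algebra. So Zorn's lemma gives a maximal thin ideal $P$. Any two
strictly larger ideals have nonzero cores, and these intersect. Hence $P$ is prime. By
Lemma \ref{Lem:orbit} (2), the thin prime ideals form its orbit. By Theorem
\ref{Thm:unique}, $P=0$ exactly when Condition (L) holds. Otherwise $P$ is not
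invariant, so its stabilizer is finite.
\end{proof}

In the liminal case, the uniqueness property is equivalent to the absence of nonzero
positively invariant ideals $I\subset J$ with $[I\cE^{\otimes n}]\cong I$ \cite{CKO}.
The next example, modeled on standard constructions of outer derivations, shows that
this criterion does not extend to separable nuclear coefficients. This is why
periodicity is defined on the spectrum.

\begin{Exm}\label{Exm:outer}
For the $j$-th rational point of $[0,1]$, $j\geq1$, choose a sequence of continuous
bump functions of height $2^{-j}$ with disjoint supports shrinking to that point.
Enumerate all these functions as $(f_k)_k$, so that $\sum_kf_k\leq1$ pointwise. Put
$M:=\bigotimes_kM_2$ and $A:=C([0,1],M)$. Let $\alpha$ be the automorphism of $A$
which acts on the fiber at $t$ by
$\bigotimes_k{\rm Ad}\,{\rm diag}(1,e^{if_k(t)})$. Let $\cE$ be the associated
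bimodule.

Each fiber automorphism is inner, so $A$ is periodic. By Theorem \ref{Thm:unique},
$\cO_\cE$ has a nonzero ideal meeting $A$ trivially. On the other hand, suppose that
$[I\cE^{\otimes n}]\cong I$ for some $n\geq 1$ and $I=C_0(U,M)\neq0$. Then
$\alpha^n|_I$ is implemented by a unitary multiplier. Take $g\in C_c(U)_+$ equal to
$1$ on a nonempty open set. Let $v_k$ be an off-diagonal matrix unit in the $k$-th
factor. The sequence $g\otimes v_k$ asymptotically commutes with $\cM(I)$. Hence
$\|g(e^{inf_k}-1)\|\to0$, which contradicts the choice of $(f_k)_k$.
\end{Exm}

\section{Simplicity}\label{section:simple}
In this section, we show that the phenomenon in Example \ref{Exm:outer} disappears
under minimality. This gives a purely algebraic simplicity criterion.

A positively invariant ideal $I$ is \emph{invariant} if it contains every
$a\in J_\cE$ with $\ip{\cE,a\cE}\subset I$. We call $\cE$ \emph{minimal} if $0$ and
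$A$ are the only invariant ideals. By \cite{Kat07} (Section 8), this holds if and only
if $\cO_\cE$ has no nontrivial gauge-invariant ideal.

\begin{Thm}\label{Thm:simple}
Let $\cE$ be any \Cs-correspondence over a nonzero \Cs-algebra $A$. Then $\cO_\cE$ is
simple if and only if the following conditions hold.
\begin{enumerate}
\item $\cE$ is minimal.
\item There is no nonzero ideal $I$ of $A$ such that $[I\cE^{\otimes n}]\cong I$ as
\Cs-correspondences over $A$ for some $n\geq1$.
\end{enumerate}
\end{Thm}
\begin{proof}
Write $\cO:=\cO_\cE$. Minimality is clearly necessary, so we assume it throughout.
Then every proper ideal of $\cO$ is thin.

Suppose that $\cO$ is not simple. Take $n$ from Lemma \ref{Lem:narrow} for a nonzero
proper ideal. By Lemma \ref{Lem:orbit} (2), the primitive ideals form the orbit of a
single one, say $Q$. We claim that $f(\gamma_z(Q)):=z^{-n}$ is a well-defined
continuous function on ${\rm Prim}(\cO)$. Given $\ve>0$, take $R$ as in Lemma
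\ref{Lem:narrow}. The translates of the nonempty open set $\{Q':R\not\subset Q'\}$
cover ${\rm Prim}(\cO)$. By \eqref{eq:S}, if $\gamma_z(Q)$ and $\gamma_w(Q)$ lie in the
same translate, then $|z^n-w^n|<\ve$. This proves the claim.

By the Dauns--Hofmann theorem, $f$ defines a central unitary $u\in\cM(\cO)$, and
$\gamma_z(u)=z^nu$. By Theorem \ref{Thm:decomp}, $K:=\Per(J_\cE,\cE)$ is nonzero.
Multiplication by $u$ preserves $B=[K\cO K]$ and maps $B^{(0)}=K$ onto
$B^{(n)}=[K\cE^n]$. It is an isomorphism of correspondences, so (2) fails.

Conversely, suppose that $\cO$ is simple and that $v\colon I\to[I\cE^n]$ is an
isomorphism with $I\neq0$. Then $[I\cE^{kn}]\cong I$ for all $k\geq1$. Put
$Z_m:=\{x\in\cO:x\cE^m=0\}$ for $m\geq 1$. These are increasing left ideals, with
$Z_mA+Z_m\cE\subset Z_m$ and $Z_m\cE^*\subset Z_{m+1}$. So the closure $Z$ of their
union is an ideal. Since $I$ acts isometrically on every $\cE^{kn}$, one has
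$\dist(a,Z)=\|a\|$ for $a\in I$. Hence $Z=0$.

For $m=kn$, it follows that $[IF_mI]$ acts faithfully on $[I\cE^m]\cong I$. This embeds
$[IF_mI]$ into $\cM(I)$, extending the identity of $I$. As $I$ contains an approximate
unit of $[IF_mI]$, we get $[IF_mI]=I$. Also $\pi\cong[I\cE^n]\otimes\pi$ for
$\pi\in\hat I$. Thus $I\in\cC_n$, and $I\subset\Per(J_\cE,\cE)$ by Lemma \ref{Lem:per}.

Choose a nonzero hereditary \Cs-subalgebra $D\subset I$ and $e\in I_+$ acting as a unit
on $D$. Then $\|dv(e)d\|=\|v(d^2)\|=1$ for all $d\in D_+$ of norm one. So Condition (L)
fails. By Theorem \ref{Thm:unique}, $\cO$ has a nonzero thin ideal. This contradicts
simplicity.
\end{proof}

\begin{Rem}
Condition (2) replaces the projections in Theorems 3.5 and 4.1 of \cite{MS} by ideals.
It needs neither stabilization nor tensoring with $\cO_\infty$, and it does not
distinguish the stably projectionless case.
\end{Rem}

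\section{Quasi-free actions on Cuntz algebras}
In this section, we apply Theorem \ref{Thm:unique} to quasi-free actions.

Let $\pi$ be a unitary representation of a locally compact group $G$ on $H$, and let
$\lambda$ be the left regular representation. Let $\cE$ be the Hilbert module
$H\otimes\rg(G)$ with the left action induced by $\pi\otimes\lambda$. The reduced
Hao--Ng isomorphism (\cite{MS}, Theorem 6.1; see also \cite{DT}) identifies the reduced
crossed product $\cO_H\rtimes_{\rm r}G$ of the quasi-free action with $\cO_\cE$.

\begin{Thm}\label{Thm:qf}
If $\dim H\geq2$, then every nonzero ideal of $\cO_H\rtimes_{\rm r}G$ meets $\rg(G)$
nontrivially.
\end{Thm}
\begin{proof}
By Theorem \ref{Thm:unique}, it suffices to show that every periodic ideal $I$ of
$\rg(G)$ is zero. Let $s_1,s_2$ be the flips of adjacent factors of $H^{\otimes3}$.
They induce bimodule unitaries on $\cE^{\otimes3}=H^{\otimes3}\otimes\rg(G)$, which
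preserve $X:=[I\cE^{\otimes3}]$. On $X$ they commute with $I=\IK(X)$, so they are
central and commute with each other.

The operator $s:=s_1s_2-s_2s_1$ is nonzero, as $\dim H\geq2$. Hence the closure $H'$ of
its range is a nonzero subrepresentation of $\pi^{\otimes3}$. Since $s\otimes1$ vanishes
on $X$, the ideal $I$ annihilates $H'\otimes\rg(G)$. By Fell's absorption principle,
$\rg(G)$ acts faithfully on this module. So $I=0$.
\end{proof}

We write $\prec$ for weak containment and $\sim$ for weak equivalence.
\begin{Cor}
Suppose that $2\leq\dim H<\infty$. Then $\cO_H\rtimes_{\rm r}G$ is simple if and only if
every nonzero unitary representation $\mu\prec\lambda$ with $\pi\otimes\mu\sim\mu$
satisfies $\mu\sim\lambda$.
\end{Cor}
\begin{proof}
By \cite{MS}, Lemma 10.4, the stated condition is equivalent to the minimality of $\cE$.
Under minimality every proper ideal of $\cO_\cE$ is thin, and hence zero by Theorem
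\ref{Thm:qf}. Conversely, simplicity implies minimality.
\end{proof}

\begin{Rem}
In Proposition 10.9 of \cite{MS}, this criterion is proved when $\pi$ is faithful and
$\inf_\sigma\|\sigma(a)\|=0$ for all $a\in\rg(G)$, where $\sigma$ runs over the
irreducible representations of $\rg(G)$. The corollary needs neither assumption.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{AEE} B.~Abadie, S.~Eilers, R.~Exel, {\it Morita equivalence for crossed products by Hilbert \Cs-bimodules.} Trans. Amer. Math. Soc. {\bf 350} (1998), 3043--3054.
\bibitem{AAP} C.~A.~Akemann, J.~Anderson, G.~K.~Pedersen, {\it Excising states of \Cs-algebras.} Canad. J. Math. {\bf 38} (1986), 1239--1260.
\bibitem{CKO} T.~M.~Carlsen, B.~K.~Kwa\'sniewski, E.~Ortega, {\it Topological freeness for \Cs-correspondences.} J. Math. Anal. Appl. {\bf 473} (2019), 749--785.
\bibitem{Dix} J.~Dixmier, {\it \Cs-algebras.} North-Holland, Amsterdam, 1977.
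\bibitem{DT} A.~Dor-On, I.~Thompson, {\it The Hao--Ng isomorphism theorem for reduced crossed products.} arXiv:2505.00587.
\bibitem{ET} M.~Ery\"uzl\"u Paulovicks, M.~Tomforde, {\it A Cuntz--Krieger uniqueness theorem for Cuntz--Pimsner algebras.} arXiv:2212.00248.
\bibitem{HS} J.~H.~Hong, W.~Szyma\'nski, {\it The primitive ideal space of the \Cs-algebras of infinite graphs.} J. Math. Soc. Japan {\bf 56} (2004), 45--64.
\bibitem{Kat04} T.~Katsura, {\it On \Cs-algebras associated with \Cs-correspondences.} J. Funct. Anal. {\bf 217} (2004), 366--401.
\bibitem{Kat07} T.~Katsura, {\it Ideal structure of \Cs-algebras associated with \Cs-correspondences.} Pacific J. Math. {\bf 230} (2007), 107--145.
\bibitem{Kat21} T.~Katsura, {\it Ideal structure of \Cs-algebras of singly generated dynamical systems.} arXiv:2107.10422.
\bibitem{Kis} A.~Kishimoto, {\it Freely acting automorphisms of \Cs-algebras.} Yokohama Math. J. {\bf 30} (1982), 39--47.
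\bibitem{Kit} K.~Kitamura, {\it Actions of tensor categories on Kirchberg algebras.} Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 59} (2026), 273--330.
\bibitem{KM} B.~K.~Kwa\'sniewski, R.~Meyer, {\it Aperiodicity, topological freeness and pure outerness: from group actions to Fell bundles.} Studia Math. {\bf 241} (2018), 257--303.
\bibitem{MuSo} P.~S.~Muhly, B.~Solel, {\it Tensor algebras over \Cs-correspondences: representations, dilations, and \Cs-envelopes.} J. Funct. Anal. {\bf 158} (1998), 389--457.
\bibitem{MS} M.~Mukohara, Y.~Suzuki, {\it Stabilization theorem and symmetric structure of Cuntz--Pimsner algebras.} arXiv:2605.21128.
\bibitem{OP} D.~Olesen, G.~K.~Pedersen, {\it Applications of the Connes spectrum to \Cs-dynamical systems, III.} J. Funct. Anal. {\bf 45} (1982), 357--390.
\bibitem{Pim} M.~V.~Pimsner, {\it A class of \Cs-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\IZ$.} Fields Inst. Commun. {\bf 12} (1997), 189--212.
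\bibitem{Sch} J.~Schweizer, {\it Dilations of \Cs-correspondences and the simplicity of Cuntz--Pimsner algebras.} J. Funct. Anal. {\bf 180} (2001), 404--425.
\end{thebibliography}
\end{document}
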